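\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fib}{Fib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

\begin{frontmatter}

\title{Existence of Primitive Noncommutative Association Schemes of Rank Six}
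\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An association scheme of rank at most five is commutative. Noncommutative
schemes of rank six exist, but the known ones are imprimitive, and it has been
an open problem whether a primitive one exists. In this article we construct
infinitely many. More generally, for each $r\geq6$ and each sufficiently large
power $N$ of $2^r$ we obtain a primitive noncommutative scheme of rank $r$ on
$N^2$ points. The construction has two parts: (i) we color balanced coherent
configurations so that the same noncommutative algebra appears at every
non-principal central primitive idempotent, (ii) we glue these colorings along
a decomposition of a complete multipartite graph.
\end{abstract}

\begin{keyword}
Association schemes \sep Primitive schemes \sep Noncommutative schemes \sep
Balanced schemes \sep Central primitive idempotents.
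\end{keyword}

\end{frontmatter}

\section{Introduction}

Let $G$ be a transitive permutation group with permutation character
$\sum_\chi n_\chi\chi$. Its rank is $\sum_\chi n_\chi^2$, and its centralizer
algebra is noncommutative exactly when some $n_\chi$ exceeds one. This first
happens in rank six, for instance for the regular action of $S_3$ and for
${\rm PGL}(3,q)$ acting on the flags of the projective plane. Both actions are
imprimitive. One may ask whether the combinatorics of the orbits on pairs
forces this, and the question is naturally stated in the following terms.

\begin{definition}
Let $V$ be a finite set and $\R$ a partition of $V\times V$, and write $A_R$
for the adjacency matrix of $R\in\R$. We call $\C=(V,\R)$ a \textit{coherent
configuration}, or a \textit{scheme}, if the complex span $\A(\C)$ of the
matrices $A_R$ contains the identity matrix and is closed under transposition
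and multiplication. The algebra $\A(\C)$ is the \textit{adjacency algebra} and
$|\R|$ is the \textit{rank}. We say that $\C$ is
\begin{enumerate}[(i)]
\item an \textit{association scheme} if the diagonal $\Delta_V$ belongs to $\R$;
\item \textit{primitive} if it is an association scheme and each
      $R\in\R\setminus\set{\Delta_V}$ is a connected graph on $V$;
\item \textit{commutative} if $\A(\C)$ is commutative.
\end{enumerate}
\end{definition}

Association schemes of rank at most five are commutative \cite{Higman}.
Noncommutative ones of rank six were studied by Hanaki and Zieschang
\cite{HZ}, Drabkin and French \cite{DF}, and French and Zieschang \cite{FZ},
in each case under the assumption of imprimitivity (see \cite{MuzTalk}).
Herman, Muzychuk and Xu \cite{HMX} dropped this assumption and listed all
noncommutative integral table algebras of rank six and order at most $150$.
Four of them are primitive, and they proved that none of the four comes from a
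scheme. To our knowledge, the existence of a primitive noncommutative scheme of
rank six has remained open. The following theorem settles it.

\begin{theorem}\label{THM:main1}
There exists a primitive noncommutative scheme of rank $r$ if and only if
$r\geq6$.
\end{theorem}

In fact each of these ranks occurs infinitely often.

\begin{theorem}\label{THM:main2}
Let $r\geq6$. For each sufficiently large power $N$ of $2^r$ there exists a
primitive scheme $\C$ of rank $r$ on $N^2$ points such that
$\A(\C)\cong\CC^{\,r-4}\oplus\Mat_2(\CC)$.
\end{theorem}

The character table of a noncommutative association scheme of rank six
determines its intersection numbers \cite{HMX}. So the next theorem gives all
parameters of our examples of this rank.

\begin{theorem}\label{THM:main3}
For each sufficiently large power $N$ of $64$ there exists a primitive scheme
on $N^2$ points with basis relations $R_0=\Delta_V,R_1,\dots,R_5$, where
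$R_1,R_2,R_3$ are symmetric and $R_5$ is the transpose of $R_4$, whose
character table is
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc|c}
 & R_0 & R_1 & R_2,R_3,R_4,R_5 & \text{\rm multiplicity}\\ \hline
\chi_0 & 1 & \frac{N(N+1)}{2}-1 & \frac{N(N-1)}{8} & 1\\
\chi_1 & 1 & \frac N2-1 & -\frac N8 & \frac{N(N+1)}{2}-1\\
\chi_2 & 2 & -N-2 & \frac N4 & \frac{N(N-1)}{4}
\end{array}
\]
\end{theorem}

Our construction is related to the characterization of balanced schemes by Hirasaka and
Sharafdini \cite{HS}. If the fibers of a balanced scheme are commutative, then
its adjacency algebra is a sum of full matrix algebras of one size, one for
each character of a fiber. Fusing basis relations usually generates unrelated
subalgebras in these summands, and hence a large rank. We take a balanced
scheme whose fibers are elementary abelian $2$-groups, and color a part of it
with $r-1$ colors so that all non-principal summands carry one and the same
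representation. We then glue many such colorings, and absorb the principal
summands by colorings of a second kind.

The gluing follows the method of Wallis \cite{Wallis} and Fon-Der-Flaass
\cite{FDF} for strongly regular graphs, extended in \cite{Muz}. Its closest
earlier use is by Muzychuk, Reichard and Klin \cite{MRK}, who built proper
Jordan schemes of rank five. There the span of the adjacency matrices is closed
under $AB+BA$, whereas we need closure under $AB$. Noncommutative schemes were
obtained from generalized Hadamard and weighing matrices by Kharaghani and Suda
\cite{KS}. In Section \ref{Section:bases} we adapt two familiar sources of
unbiased bases, namely quadratic forms in characteristic two \cite{CS} and
parallel classes of lines \cite{WB}.

The article is arranged as follows. In Section \ref{Section:Preliminaries} we
collect the quoted results and define two small matrix algebras, one
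commutative and one not, whose bases differ only in the signs of their entries.
In Section \ref{Section:bases} we construct orthogonal bases whose inner
products supply these signs. In Section \ref{Section:colorings} we turn the
bases into colorings of balanced schemes. In Section \ref{Section:construction}
we glue the colorings and prove the three theorems.

\section{Preliminaries}\label{Section:Preliminaries}

Let $\C=(V,\R)$ be a scheme. A \textit{fiber} is a set $X\subseteq V$ whose
diagonal belongs to $\R$, and $\Fib(\C)$ is the set of fibers. The scheme is
\textit{balanced} if the number of basis relations inside $X\times Y$ is the
same for all $X,Y\in\Fib(\C)$. We write $\C_X$ for the restriction of $\C$ to
$X$ and $\p(\C)$ for the set of central primitive idempotents of $\A(\C)$. For
$P\in\p(\C)$ let $P_X$ be its restriction to $X$, and define $n_P$ by
$\A(\C)P\cong\Mat_{n_P}(\CC)$.

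\begin{theorem}[{\cite[Theorem 1.1]{HS}}]\label{THM:HS}
A scheme $\C$ is balanced exactly when, for every fiber $X$, the map
$P\mapsto P_X$ is a bijection from $\p(\C)$ to $\p(\C_X)$ satisfying
$n_P=|\Fib(\C)|\,n_{P_X}$.
\end{theorem}

We meet a case in which the idempotents can be written down explicitly
(see Section \ref{Section:colorings}). The other two quoted results are the
following.

\begin{lemma}[{\cite{Higman}, see also \cite[Lemma 2.1]{HS}}]\label{Lemma:rank5}
Every association scheme of rank at most five is commutative.
\end{lemma}

\begin{theorem}[{a special case of \cite[Theorem 1.2]{BKLO}}]\label{THM:BKLO}
Let $\Gamma$ be a regular graph of degree $\kappa\geq1$. Then there is
$\delta>0$ such that the following holds for all sufficiently large $v$. If a
graph on $v$ vertices has minimum degree at least $(1-\delta)v$, all its
degrees are divisible by $\kappa$, and its number of edges is divisible by that
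of $\Gamma$, then its edges can be partitioned into copies of $\Gamma$.
\end{theorem}

For the remainder of this article we fix $r\geq6$ and put
\[
\ell=r-5,\qquad k=r-2=\ell+3,\qquad q=2^r,\qquad K=\GF(q).
\]
We identify the additive group of $K$ with $\GF(2)^r$, and fix a linear order
on $K$ with least element $0$. For a finite field $E$ of characteristic two we
put $\psi_E(x)=(-1)^{\Tr_{E/\GF(2)}(x)}$, and $\psi=\psi_K$. The characters of
$(K,+)$ are the maps $x\mapsto\psi(ax)$ with $a\in K$. We denote identity
matrices by $I$, all-one matrices by $J$ and all-one vectors by $\one$.

An \textit{array} on a finite set $U$ is a $k$-tuple $G=(G_1,\dots,G_k)$ of
real matrices indexed by $U$. We also regard it as one matrix with entries
$G(y,z)\in\RR^k$. Products with ordinary matrices are taken coordinatewise. For
$c\in\RR^k$ we write $c^*=(c_1,\dots,c_{k-1},-c_k)$.

We now define two arrays $L$ and $M$ on $K$. Let
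\[
\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\tau=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\pi_0=\frac{I+\sigma}2,\quad \pi_1=\frac{I-\sigma}2,
\]
with rows and columns indexed by $\GF(2)$. For $A\in\Mat_2(\RR)^{\otimes4}$ let
$A'$ be obtained by exchanging the first tensor factor with the second and the
third with the fourth, and put
\[
[A]=\pi_0^{\otimes\ell}\otimes(\pi_0\otimes A+\pi_1\otimes A').
\]
This matrix is indexed by $\GF(2)^r=K$. The map $A\mapsto[A]$ is linear,
injective and multiplicative, and it commutes with transposition. Set
\begin{gather*}
X=\sigma\otimes I\otimes I\otimes I,\qquad
Y_0=\pi_0\otimes I\otimes\sigma\otimes I,\qquad
Z_0=\pi_1\otimes\sigma\otimes\sigma\otimes I,\\
Y=\tfrac12\,\tau\otimes(\sigma+\tau)\otimes I\otimes\sigma,\qquad Z=XY,
\end{gather*}
and define
\begin{gather*}
L_j=M_j=-\pi_0^{\otimes(j-1)}\otimes\sigma\otimes I^{\otimes(r-j)}
\qquad(1\leq j\leq\ell),\\
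(L_{\ell+1},L_{\ell+2},L_{\ell+3})=([X],[Y_0],[Z_0]),\\
(M_{\ell+1},M_{\ell+2},M_{\ell+3})=([X],[Y],[Z]).
\end{gather*}
The entry $L(u,u')$ depends only on $u+u'$, and we denote it by $L(u+u')$. Put
\[
h(v)=\sum_{d\in K}L(d)\psi(dv)\in\RR^k\quad(v\in K),\qquad
\Lambda=h(K),\qquad c^\circ=(1,0,\dots,0).
\]
The elements of $\Lambda$ are called \textit{colors}.

\begin{lemma}\label{Lemma:LM}
The following hold:
\begin{enumerate}[(i)]
\item $L(0)=0$, $M(u,u')=\pm L(u+u')$ and $M(u',u)=M(u,u')^*$ for all
      $u,u'\in K$.
\item $\sum_{v}h(v)=0$, $|\Lambda|=k+1$, $\Lambda^*=\Lambda$ and
      $c^\circ\in\Lambda$. Each color has first coordinate $\pm1$. The constant
      function $1$ and the $k$ coordinates form a basis of the real functions
      on $\Lambda$.
\item $I,M_1,\dots,M_k$ form a basis of a real algebra
      $\M\cong\RR^\ell\oplus\Mat_2(\RR)$, and $M_1^2=I$. There is a unital
      homomorphism $\M\to\RR$ sending each $M_j$ to $c^\circ_j$.
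\end{enumerate}
\end{lemma}

\begin{proof}
(i) For each matrix in the following table, the $(u,u')$-entry is nonzero
exactly when $u+u'\in\GF(2)^4$ has the displayed form, where $\bullet$ is
arbitrary.
\[
\begin{array}{c|cccccc}
\text{matrices} & X & X' & Y_0,\ Y' & Y_0',\ Y & Z_0,\ Z' & Z_0',\ Z\\ \hline
u+u' & 1000 & 0100 & {\bullet}010 & 0{\bullet}01 & {\bullet}110 & 1{\bullet}01\\
\text{absolute value} & 1 & 1 & 1/2 & 1/2 & 1/2 & 1/2
\end{array}
\]
The six forms are mutually exclusive and exclude $0000$. All entries of $\pi_0$
and $\pi_1$ are $\pm1/2$, so $L_j$ and $M_j$ agree entrywise up to sign. If
$j\leq\ell$ and $L_j(d)\neq0$, then the last nonzero coordinate of $d$ is the
$j$-th. Thus $I,L_1,\dots,L_k$ have disjoint supports, which gives the first
two claims. Finally $X$ and $Y$ are symmetric and $XY=-YX$. So $M_k$ is
skew-symmetric and the other $M_j$ are symmetric.

(ii) We have $\sum_vh(v)=qL(0)=0$. The vector $h(v)$ lists the eigenvalues of
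$L_1,\dots,L_k$ on the character $u\mapsto\psi(uv)$. Such a list is obtained by
replacing $\sigma$ with a sign in each of the $r$ tensor factors, and all
choices of signs occur. Hence $\Lambda$ consists of the $\ell$ vectors
$(-1,\dots,-1,1,0,\dots,0)$ with $1$ in a position $j\leq\ell$, and the four
vectors
\[
(-1,\dots,-1,\ 1,\pm1,0),\qquad(-1,\dots,-1,\ -1,0,\pm1).
\]
Since $I,L_1,\dots,L_k$ are linearly independent, so are the corresponding
$k+1$ functions on $\Lambda$.

(iii) Put $\Pi_j=\pi_0^{\otimes j}\otimes I^{\otimes(r-j)}$. Then
$M_j=\Pi_{j-1}-2\Pi_j$ for $j\leq\ell$, and $\Pi_\ell=[I]$. Since $X^2=I$,
$Y^2=I/2$ and $XY=-YX$, the span $\mathcal{N}$ of $I,X,Y,Z$ is isomorphic to
$\Mat_2(\RR)$. Therefore
\[
\M=\bigoplus_{j=1}^{\ell}\RR(\Pi_{j-1}-\Pi_j)\ \oplus\ [\mathcal{N}]
\]
is a direct sum of algebras, of dimension $k+1$. The projection onto
$\RR(\Pi_0-\Pi_1)$ is the required homomorphism, and $M_1^2=I$ because
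$\sigma^2=I$.
\end{proof}

For $\alpha\in K^\times$ consider the array $(u,u')\mapsto M(\alpha u,\alpha u')$.
By Lemma \ref{Lemma:LM}~(i) we can conjugate it by a diagonal matrix of signs
to obtain an array $M^\alpha$ such that
\begin{equation}\label{qtn:signs}
M^\alpha(u,u')=\eps_{uu'}(\alpha)\,L\big(\alpha(u+u')\big)\quad(u<u'),
\qquad \eps_{0u'}(\alpha)=1,
\end{equation}
for some functions $\eps_{uu'}:K^\times\to\set{\pm1}$. We fix these arrays and
functions. Each $M^\alpha$ is conjugate to $M$ by an orthogonal matrix, has
zero diagonal, and satisfies $M^\alpha(u',u)=M^\alpha(u,u')^*$.

\section{Linked bases}\label{Section:bases}

\begin{definition}
A \textit{$K$-vector} on a finite set $\Omega$ is a function $g$ from a subset
of $\Omega$, called its \textit{support}, to $K$. For $\alpha\in K^\times$ let
$g^\alpha\in\RR^\Omega$ be equal to $\psi(\alpha g(\omega))$ on the support and
to $0$ elsewhere.
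\begin{enumerate}[(i)]
\item A \textit{$K$-basis} of a subspace $H\subseteq\RR^\Omega$ is a family
$\B$ of $K$-vectors such that $(g^\alpha)_{g\in\B}$ is an orthogonal basis of
$H$ for each $\alpha\in K^\times$. It has \textit{weight} $w$ if all supports
have size $w$.
\item Let $\eta:K^\times\to\RR\setminus\set0$. Two $K$-vectors $g,g'$ are
\textit{$\eta$-linked} if either $\ip{g^\alpha}{g'^\alpha}=0$ for all
$\alpha\in K^\times$, or there is $a\in K$ such that
$\ip{g^\alpha}{g'^\alpha}=\eta(\alpha)\psi(\alpha a)$ for all
$\alpha\in K^\times$. Two $K$-bases are \textit{$\eta$-linked} if each member
of one is $\eta$-linked to each member of the other.
\end{enumerate}
\end{definition}

The tensor product of $K$-vectors is defined on the product of their supports
by $(g\otimes g')(\omega,\omega')=g(\omega)+g'(\omega')$, so that
$(g\otimes g')^\alpha=g^\alpha\otimes g'^\alpha$. Under tensor products the
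weights are multiplied, and so are the functions $\eta$.

The \textit{standard} $K$-basis of $\RR^\Omega$ consists of the zero functions
on single points. It has weight $1$ and is $1$-linked to every $K$-basis.

Let $E$ be a finite field of characteristic two and $\iota:K\to E$ an additive
injection. Define $\iota':E\to K$ by
\[
\psi(\alpha\,\iota'(x))=\psi_E(\iota(\alpha)x)\qquad(\alpha\in K,\ x\in E).
\]
Then the maps $x\mapsto\iota'(bx)$, $b\in E$, form a $K$-basis of $\RR^E$ of
weight $|E|$. We call it a \textit{Fourier} basis. Its weight can be any power
of two which is at least $q$.

The following lemma shows that a link can carry an arbitrary sign function.

\begin{lemma}\label{Lemma:sign}
There is $n_0$ such that, for each power of two $s\geq n_0$ and each function
$\eps:K^\times\to\set{\pm1}$, the space $\RR^{s^2}$ has two $K$-bases of weight
$s^2$ which are $s\eps$-linked.
\end{lemma}

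\begin{proof}
Let $E=\GF(s)$. We first find an additive injection $\iota:K\to E$ such that
the $q-1$ elements $\iota(\alpha)^{-1}$ are linearly independent over $\GF(2)$.
For a nonzero $\alpha=(\alpha_1,\dots,\alpha_r)\in\GF(2)^r$ put
$\xi_\alpha=\sum_i\alpha_iz_i\in\GF(2)[z_1,\dots,z_r]$. These are pairwise
non-associate irreducible polynomials. For a nonempty $A\subseteq K^\times$ the
polynomial
\[
\sum_{\alpha\in A}\ \prod_{\beta\in A\setminus\set\alpha}\xi_\beta
=\Big(\prod_{\beta\in A}\xi_\beta\Big)\sum_{\alpha\in A}\xi_\alpha^{-1}
\]
is not divisible by $\xi_\alpha$ for $\alpha\in A$, so it is nonzero. Take the
product of all these polynomials and all $\xi_\alpha$, and let $n_0$ exceed its
degree. If $s\geq n_0$, the product is nonzero at some point of $E^r$. We let
$\iota(\alpha)$ be the value of $\xi_\alpha$ at this point, and $\iota(0)=0$.

Write $\iota(\alpha)=\rho_\alpha^4$ with $\rho_\alpha\in E$. Squaring is an
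additive bijection of $E$. Hence $\rho_\alpha$ is additive in $\alpha$, and the
elements $\rho_\alpha^{-2}$ are linearly independent over $\GF(2)$. So there is
$\gamma\in E$ with $\psi_E(\gamma\rho_\alpha^{-2})=\eps(\alpha)$ for all
$\alpha\in K^\times$. For $b\in E^2$ define $K$-vectors on $E^2$ by
\begin{align*}
g_b(x)&=\iota'(b_1x_1+b_2x_2),\\
g'_b(x)&=\iota'(b_1x_1+b_2x_2+x_1x_2+x_1^4+\gamma^4x_2^4).
\end{align*}
Both families are $K$-bases by the orthogonality of characters. Take one member
of each, let $b$ be the sum of their indices, and write $\rho=\rho_\alpha$.
Since $\psi_E(y^4)=\psi_E(y)$, their inner product at $\alpha$ is
\begin{align*}
&\sum_{x\in E^2}\psi_E\big(\rho^4x_1x_2+(\rho^4b_1+\rho)x_1
  +(\rho^4b_2+\gamma\rho)x_2\big)\\
&\qquad=s\,\psi_E\big(\rho^{-4}(\rho^4b_1+\rho)(\rho^4b_2+\gamma\rho)\big)\\
&\qquad=s\,\eps(\alpha)\,\psi_E\big(\rho^4b_1b_2+\rho(\gamma b_1+b_2)\big).
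\end{align*}
As a function of $\alpha$, the last factor is a character of $(K,+)$. Thus it
equals $\psi(\alpha a)$ for some $a\in K$.
\end{proof}

\begin{lemma}\label{Lemma:system}
Let $\mathcal{I}$ be a finite set. For each $i\in\mathcal{I}$ let $w_i$ be a
power of two. For each $2$-subset $\set{i,j}$ let $s_{ij}\geq n_0$ be a power
of two and let $\theta_{ij}:K^\times\to\set{\pm1}$. Then, for each sufficiently
large power of two $w$, there are a set $\Omega$ whose size is a power of two
and $K$-bases $\B_i$ of $\RR^\Omega$ of weight $w/w_i$ such that $\B_i$ and
$\B_j$ are $s_{ij}\theta_{ij}$-linked whenever $i\neq j$.
\end{lemma}

\begin{proof}
We take a tensor product with one factor for each $2$-subset and one for each
element of $\mathcal{I}$. In the factor of $\set{i,j}$ we give $i$ and $j$ the
two bases of Lemma \ref{Lemma:sign} for $s_{ij}$ and $\theta_{ij}$, and we give
all other indices the standard basis. In the factor of $i$ we give $i$ a
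Fourier basis, and all other indices the standard basis. The bases of $i$ and
$j$ are $1$-linked in every factor except that of $\set{i,j}$, so the links are
as required. If $w$ is large, the weight of the $i$-th Fourier basis can be
chosen to make the weight of $\B_i$ equal to $w/w_i$.
\end{proof}

From now on $n\geq\max\set{n_0,q}$ is a fixed power of $q$, and
$E=\GF(n)\supseteq K$. We also need linked bases which avoid the constant
functions on $E^2$.

\begin{lemma}\label{Lemma:plane}
Let $H$ be either $\RR^{E^2}$ or its subspace $\one^\perp$. For each
sufficiently large power of two $w$ there are a set $\Omega$ whose size is a
power of two and $K$-bases $\B_u$ $(u\in K^\times)$ of $H\otimes\RR^\Omega$ of
weight $w$ such that $\B_u$ and $\B_{u'}$ are $n^2\eps_{uu'}$-linked whenever
$u<u'$.
\end{lemma}

\begin{proof}
For $u\in K^\times$ and $a,b\in E$ define $K$-vectors on $E^2$ by
\begin{align*}
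g_{u,a,b}(x,y)&=\Tr_{E/K}(bx)&&\text{on the line } y+ux=a,\\
g_{u,b}(x,y)&=\Tr_{E/K}\big(b(y+ux)\big)&&\text{on all of } E^2.
\end{align*}
If $H=\RR^{E^2}$, let $\F_u$ consist of all $g_{u,a,b}$. If $H=\one^\perp$, let
$\F_u$ consist of all $g_{u,a,b}$ and $g_{u,b}$ with $b\neq0$. Note that
$\psi(\alpha\Tr_{E/K}(x))=\psi_E(\alpha x)$, and that $g_{u,b}$ is constant on
each line $y+ux=a$. Hence $\F_u$ is a $K$-basis of $H$ in both cases.

Let $u\neq u'$. The supports of $g_{u,a,b}$ and $g_{u',a',b'}$ meet in one
point, so these vectors are $1$-linked. The inner product of $g_{u,b}^\alpha$
and $g_{u',a',b'}^\alpha$ is $n\psi_E(\alpha ba')$ if $b(u+u')=b'$, and $0$
otherwise. For $b,b'\neq0$ the vectors $g_{u,b}^\alpha$ and $g_{u',b'}^\alpha$
are distinct characters of $E^2$, so they are orthogonal. Thus any $g\in\F_u$
and $g'\in\F_{u'}$ are $\nu$-linked for a constant $\nu\in\set{1,n}$.

Apply Lemma \ref{Lemma:system} to the set of pairs $i=(u,g)$ with $g\in\F_u$,
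where $w_i$ is the size of the support of $g$. For $i=(u,g)$ and $j=(u',g')$
with $u<u'$ take $s_{ij}=n^2/\nu\geq n_0$ and $\theta_{ij}=\eps_{uu'}$. For
$u=u'$ take $s_{ij}=n$ and $\theta_{ij}=1$. Then the families
\[
\B_u=\set{g\otimes f\mid g\in\F_u,\ f\in\B_{(u,g)}}
\]
have the stated properties.
\end{proof}

\section{Colorings of balanced schemes}\label{Section:colorings}

\begin{definition}
A \textit{coloring} is a simple graph $\Gamma$ on a finite set $U$ together
with a surjection $f_{yz}:K\to\Lambda$ for each ordered pair of adjacent
vertices, such that $\sum_vf_{yz}(v)=0$ and $f_{zy}(v)=f_{yz}(v)^*$ for all
$v\in K$. Its \textit{component} at $\alpha\in K^\times$ is the array
$\Gamma^\alpha$ on $U$ with
\[
\Gamma^\alpha(y,z)=\frac1q\sum_{v\in K}f_{yz}(v)\psi(\alpha v)
\]
for adjacent $y,z$, and $\Gamma^\alpha(y,z)=0$ otherwise.
\end{definition}

By Fourier inversion, adjacent vertices satisfy
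\begin{equation}\label{qtn:inversion}
f_{yz}(v)=\sum_{\alpha\in K^\times}\Gamma^\alpha(y,z)\psi(\alpha v).
\end{equation}
This is an instance of the decomposition in Theorem \ref{THM:HS}. Indeed, the
relations $\set{((y,x),(z,x+v))\mid x\in K}$, where $y,z\in U$ and $v\in K$,
form a balanced scheme on $U\times K$. A coloring gives such a relation the
color $f_{yz}(v)$ when $y$ and $z$ are adjacent. The central primitive
idempotents correspond to the characters of $(K,+)$, and $q\Gamma^\alpha$ is
the image of the resulting array in the summand of the character
$x\mapsto\psi(\alpha x)$.

For $d\in K^\times$ and $a\in K$ put $h_{d,a}(v)=h((v+a)/d)$. By Lemma
\ref{Lemma:LM}~(ii) it may be used as a map $f_{yz}$, and then $f_{zy}$ is
determined. By the definition of $h$,
\begin{equation}\label{qtn:label}
f_{yz}=h_{d,a}\quad\Longrightarrow\quad
\Gamma^\alpha(y,z)=L(\alpha d)\psi(\alpha a).
\end{equation}

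Let $t>0$ and let $W$ be a subspace of $\RR^U$. We say that an array $G$ on $U$
\textit{realizes $tM$ on $W$} if $G=t\,O(M\otimes I)O^\top$ for some matrix $O$
whose columns form an orthonormal basis of $W$. Replacing $M$ with any
$M^\alpha$ does not change this condition.

\begin{lemma}\label{Lemma:degree}
Suppose that each component $\Gamma^\alpha$ of a coloring realizes $tM$ on a
subspace with orthogonal projection $P_\alpha$. Then each vertex $y$ has degree
$t^2\sum_{\alpha\in K^\times}P_\alpha(y,y)$.
\end{lemma}

\begin{proof}
The first coordinate of each color is $\pm1$, so Parseval's identity gives
$\sum_\alpha\Gamma_1^\alpha(y,z)^2=1$ for adjacent $y,z$. The matrix
$\Gamma_1^\alpha$ is symmetric, and its square is $t^2P_\alpha$ because
$M_1^2=I$. The claim follows by summing over $z$.
\end{proof}

We now fix a power $t\geq n^6$ of $q$ so large that $w=tn^2$ is allowed in both
cases of Lemma \ref{Lemma:plane}, and also in Lemma \ref{Lemma:system} for the
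data
\begin{equation}\label{qtn:data}
\mathcal{I}=K,\qquad w_u=1,\qquad s_{uu'}=n^2,\qquad
\theta_{uu'}=\eps_{uu'}\quad(u<u').
\end{equation}
Put $\kappa=(q-1)t^2$.

\begin{proposition}\label{Prop:ordinary}
There is a coloring $\Gamma_0$ on a set $U_0$, whose size is a power of two,
such that each component realizes $tM$ on $\RR^{U_0}$. The graph $\Gamma_0$ is
regular of degree $\kappa$.
\end{proposition}

\begin{proof}
Let $\B_u$ $(u\in K)$ be the $K$-bases of $\RR^\Omega$ of weight $tn^2$ given
by Lemma \ref{Lemma:system} for (\ref{qtn:data}). Put
$U_0=\set{(u,g)\mid u\in K,\ g\in\B_u}$, so that $|U_0|=q|\Omega|$. For $u<u'$
we join $y=(u,g)$ to $z=(u',g')$ when there is $a\in K$ with
\[
\ip{g^\alpha}{g'^\alpha}=n^2\eps_{uu'}(\alpha)\psi(\alpha a)
\qquad(\alpha\in K^\times),
\]
and in this case we put $f_{yz}=h_{u+u',a}$. Otherwise all these inner products
vanish. By (\ref{qtn:signs}) and (\ref{qtn:label}),
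\begin{equation}\label{qtn:entries}
\Gamma_0^\alpha\big((u,g),(u',g')\big)
=n^{-2}\ip{g^\alpha}{g'^\alpha}\,M^\alpha(u,u').
\end{equation}
Applying $*$ shows that (\ref{qtn:entries}) also holds for $u>u'$, and both
sides vanish for $u=u'$.

Fix $\alpha$. Let $O_u$ be the orthogonal matrix with rows
$g^\alpha/\sqrt{tn^2}$, $g\in\B_u$, and let $O$ be the block diagonal matrix
with blocks $O_u$. Then (\ref{qtn:entries}) says that
$\Gamma_0^\alpha=t\,O(M^\alpha\otimes I)O^\top$. The degree is given by Lemma
\ref{Lemma:degree}.
\end{proof}

In Section \ref{Section:construction} each vertex will be replaced with a
vector space over $K$. Copies of $\Gamma_0$ will act only on the non-principal
characters of these spaces. To reach the principal characters we shall collect
the vertices into sets of size $t$, and use the characters of these sets
instead. For this purpose we need a second kind of coloring.

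Let $S$ be a vector space over $K$ with $|S|=t$, and let $S^\vee$ be its dual.
A \textit{tile} is a subset of $S^\vee$ of the form
\[
T=\bigcup_{\alpha\in K^\times}T_\alpha,\qquad T_\alpha=\alpha\lambda+D_0,
\]
where $D$ is a subspace with $|D|=n^2$, $\lambda\in S^\vee\setminus D$, and
$D_0$ is either $D$ or $D\setminus\set0$. The sets $T_\alpha$ are pairwise
disjoint.

\begin{lemma}\label{Lemma:tiles}
The set $S^\vee\setminus\set0$ can be partitioned into tiles.
\end{lemma}

\begin{proof}
Since $t\geq n^6$, the space $S^\vee$ contains a direct sum
$D_1\oplus D_2\oplus D_3$ with $|D_i|=n^2$. Any $K^\times$-invariant union of
nonzero cosets of one $D_i$ is a disjoint union of tiles. This applies to the
complement of $D_1\oplus D_2\oplus D_3$. Inside the direct sum it applies to
the three disjoint sets of vectors $(x_1,x_2,x_3)$ given by
\[
x_1\neq0=x_2,\qquad x_2\neq0=x_3,\qquad x_3\neq0=x_1,
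\]
which are unions of cosets of $D_3$, $D_1$ and $D_2$, respectively. The
remaining nonzero vectors are those with $x_1,x_2,x_3$ all nonzero. They form a
disjoint union of tiles with $D_0=D_3\setminus\set0$.
\end{proof}

We fix such a partition, with a choice of $\lambda$, $D$ and $D_0$ for each of
its tiles. From now on a tile means a member of this partition. Let
$H_{T,\alpha}\subseteq\RR^S$ be the span of the characters $\psi\circ\zeta$
with $\zeta\in T_\alpha$.

\begin{proposition}\label{Prop:special}
For each tile $T$ there is a coloring $\Gamma_T$ on a disjoint union
$(S\times\Omega_T)\cup U_T$ such that the following hold:
\begin{enumerate}[(i)]
\item $|\Omega_T|$ is a power of two, and no two vertices of $S\times\Omega_T$
      are adjacent.
\item Each $\Gamma_T^\alpha$ realizes $tM$ on
      $(H_{T,\alpha}\otimes\RR^{\Omega_T})\oplus\RR^{U_T}$.
\item The vertices of $S\times\Omega_T$ have degree $t|T|$, and those of $U_T$
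      have degree $\kappa$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a $K$-linear surjection $\mu:S\to E^2$ such that $D$ consists of the
linear forms which factor through $\mu$. Let $H=\RR^{E^2}$ if $D_0=D$, and
$H=\one^\perp$ otherwise. Take $\Omega_T=\Omega$ and the bases $\B_u$ of weight
$tn^2$ from Lemma \ref{Lemma:plane}, and put
$U_T=\set{(u,g)\mid u\in K^\times,\ g\in\B_u}$.

Inside $U_T$ we define the edges and the maps $f_{yz}$ as in Proposition
\ref{Prop:ordinary}, so that (\ref{qtn:entries}) holds there for
$\Gamma_T^\alpha$. We join $y=(x,\omega)\in S\times\Omega$ to $z=(u,g)$ when
$(\mu(x),\omega)$ lies in the support of $g$, and in this case we put
\[
f_{yz}=h_{u,a},\qquad a=\lambda(x)+g(\mu(x),\omega).
\]
There are no other edges, so (i) holds.

Fix $\alpha$ and define $\Phi:\RR^{E^2\times\Omega}\to\RR^{S\times\Omega}$ by
\[
(\Phi p)(x,\omega)=\psi(\alpha\lambda(x))\,p(\mu(x),\omega).
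\]
Each fiber of $\mu$ has $t/n^2$ elements, so $\Phi$ multiplies inner products
by $t/n^2$. It maps $H\otimes\RR^\Omega$ onto
$W=H_{T,\alpha}\otimes\RR^\Omega$. Hence, for each $u\in K^\times$, the vectors
$\Phi g^\alpha/t$ with $g\in\B_u$ form an orthonormal basis of $W$. Let $Q_u$
be the matrix with these columns. Since $\eps_{0u}=1$, it follows from
(\ref{qtn:signs}) and (\ref{qtn:label}) that
\[
\Gamma_T^\alpha\big((x,\omega),(u,g)\big)
=(\Phi g^\alpha)(x,\omega)\,M^\alpha(0,u).
\]
Divide the vertices into blocks indexed by $K$, the block of $0$ being
$S\times\Omega$. By the last formula and (\ref{qtn:entries}), for
$u,u'\in K^\times$ the $(0,u)$-block of $\Gamma_T^\alpha$ is
$tM^\alpha(0,u)Q_u$, and its $(u,u')$-block is
$tM^\alpha(u,u')Q_u^\top Q_{u'}$. The $(u,0)$-block is therefore
$tM^\alpha(u,0)Q_u^\top$, and the $(0,0)$-block is zero.

Let the columns of $O_0$ be an orthonormal basis of $W$. For $u\neq0$ the
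matrix $O_u=Q_u^\top O_0$ is orthogonal. As $O_0O_0^\top$ is the projection
onto $W$, we have $O_0O_u^\top=Q_u$ and $O_uO_{u'}^\top=Q_u^\top Q_{u'}$. Thus
$\Gamma_T^\alpha=t\,O(M^\alpha\otimes I)O^\top$, where $O$ is block diagonal
with blocks $O_u$ $(u\in K)$. This proves (ii).

The projection onto $H_{T,\alpha}$ has constant diagonal $|T_\alpha|/t$. So
(iii) follows from Lemma \ref{Lemma:degree}.
\end{proof}

The vertices in $U_0$ and in the sets $U_T$ will be called \textit{ordinary},
and those in the sets $S\times\Omega_T$ \textit{special}.

\section{Construction of primitive schemes}\label{Section:construction}

All objects chosen so far depend only on $r$. Let $N$ be a large power of $q$,
and let $F$ be a vector space over $K$ with $|F|=N/t$. Put
\[
B=\set{1,\dots,N}\times S,\qquad m=\frac{|F|-1}{q-1}.
\]
Then $|B|=t^2|F|$. We call the sets $\set i\times S$ the \textit{clusters} of
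$B$. The proof of Theorem \ref{THM:main2} rests on the following decomposition.

\begin{lemma}\label{Lemma:decomposition}
If $N$ is sufficiently large, then the complete multipartite graph on $B$ whose
parts are the clusters has an edge partition into copies of $\Gamma_0$ and of
the graphs $\Gamma_T$ such that the following hold:
\begin{enumerate}[(i)]
\item In a copy of $\Gamma_T$, each set $S\times\set\omega$ is mapped onto a
      cluster by a map of the form $(x,\omega)\mapsto(i,x)$.
\item For each tile $T$, each cluster occurs in this way in exactly one copy of
      $\Gamma_T$.
\item Each $b\in B$ is an ordinary vertex of exactly $m$ copies.
\end{enumerate}
\end{lemma}

\begin{proof}
For large $N$ each $|\Omega_T|$ divides $N$. For each tile $T$ divide the
clusters into groups of size $|\Omega_T|$, and use each group as the special
vertices of one copy of $\Gamma_T$. This ensures (i) and (ii). Since
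$\sum_T|T|=t-1$, each $b\in B$ will lie on $\sum_Tt|T|=t(t-1)$ edges as a
special vertex.

These copies have altogether
\[
\sum_T\frac{N|U_T|}{|\Omega_T|}=a|B|
\]
ordinary vertices, where $a$ does not depend on $N$. We place them one at a
time, adding an edge as soon as both its ends are placed. Call two elements of
$B$ \textit{close} if they lie in one cluster or are joined by an edge already
added. We put the next vertex at an element which has been used at most $2a$
times as an ordinary vertex, and which is not close to any vertex already
placed in the same copy. At least half of $B$ satisfies the first condition. By
this rule each element is close to at most $t^2+(2a+1)\kappa$ elements, so the
second condition excludes a number of elements bounded independently of $N$.
Thus the process can be completed for large $N$. The resulting copies are
edge-disjoint and have no edge inside a cluster.

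Let $o(b)\leq2a+1$ be the number of times that $b$ has been used as an ordinary
vertex. In the graph of the remaining edges, the degree of $b$ is
\[
|B|-t-t(t-1)-\kappa\,o(b)=t^2(|F|-1)-\kappa\,o(b)=\kappa\big(m-o(b)\big).
\]
This is divisible by $\kappa$, and it differs from $|B|$ by a bounded amount.
The number of remaining edges is
\[
\frac\kappa2\Big(mtN-\sum_T\frac{N|U_T|}{|\Omega_T|}\Big).
\]
The numbers $N$, $|\Omega_T|$ and $|U_0|$ are powers of two, so for large $N$
the expression in parentheses is divisible by $|U_0|$. Since $\Gamma_0$ has
$\kappa|U_0|/2$ edges, Theorem \ref{THM:BKLO} partitions the remaining edges
into copies of $\Gamma_0$. Each $b$ lies in $m-o(b)$ of them, which proves
(iii).
\end{proof}

\noindent\textbf{Proof of Theorem \ref{THM:main2}:}
Take the partition of Lemma \ref{Lemma:decomposition}, and regard each copy
$\Gamma$ as a coloring on a subset of $B$. The dual space $F^\vee$ has $m$
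subspaces of dimension one. For each $b\in B$ we match them with the $m$ copies
in which $b$ is ordinary, and we let $\varphi_{\Gamma,b}\in F^\vee$ span the
subspace matched with $\Gamma$. If $b$ is a special vertex of $\Gamma$, we put
$\varphi_{\Gamma,b}=0$.

Let $V=B\times F$, so that $|V|=N^2$. We define an array $G$ on $V$ with
entries in $\Lambda$. If $b$ and $b'$ lie in the same cluster, including the
case $b=b'$, put $G((b,x),(b',x'))=c^\circ$. Otherwise $\set{b,b'}$ is an edge
of a unique copy $\Gamma$, and we put
\[
G\big((b,x),(b',x')\big)
=f_{bb'}\big(\varphi_{\Gamma,b}(x)+\varphi_{\Gamma,b'}(x')\big).
\]
For $c\in\Lambda$ let $R_c$ be the set of pairs of distinct points at which $G$
takes the value $c$. Each $R_c$ is nonempty, because the maps $f_{bb'}$ are
surjective and each edge has an ordinary end. The transpose of $R_c$ is
$R_{c^*}$. Thus
\[
\R=\set{\Delta_V}\cup\set{R_c\mid c\in\Lambda}
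\]
is a partition of $V\times V$ into $k+2=r$ relations, closed under
transposition. We claim that $\C=(V,\R)$ is the required scheme.

First we determine the algebra generated by $G_1,\dots,G_k$. Let $W_0$ be the
space of functions on $V=\set{1,\dots,N}\times S\times F$ which depend only on
the first coordinate, and let $P_0$ be the orthogonal projection onto $W_0$.
Write $\delta_b$ for the characteristic vector of an element $b$. For a copy
$\Gamma$ and $\alpha\in K^\times$ let $\Theta_{\Gamma,\alpha}$ be the matrix
with the orthonormal columns
\[
|F|^{-1/2}\,\delta_b\otimes\big(\psi\circ(\alpha\varphi_{\Gamma,b})\big),
\]
where $b$ runs over the vertices of $\Gamma$. By (\ref{qtn:inversion}) and
$t|F|=N$,
\begin{equation}\label{qtn:sum}
G=Nc^\circ P_0+\sum_{\Gamma}\sum_{\alpha\in K^\times}
|F|\,\Theta_{\Gamma,\alpha}\,\Gamma^\alpha\,\Theta_{\Gamma,\alpha}^\top .
\end{equation}
By Propositions \ref{Prop:ordinary} and \ref{Prop:special}, the term of
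$(\Gamma,\alpha)$ realizes $NM$ on the subspace $W_{\Gamma,\alpha}$ spanned by
the following vectors:
\begin{enumerate}[(a)]
\item $\delta_b\otimes(\psi\circ(\alpha\varphi_{\Gamma,b}))$, where $b$ is an
      ordinary vertex of $\Gamma$;
\item if $\Gamma$ is a copy of $\Gamma_T$, also
      $\delta_i\otimes(\psi\circ\zeta)\otimes\one$, where $\set i\times S$ is a
      cluster of special vertices of $\Gamma$ and $\zeta\in T_\alpha$.
\end{enumerate}
Let $(\Gamma,\alpha)$ vary. By the choice of the forms $\varphi_{\Gamma,b}$,
each vector $\delta_b\otimes(\psi\circ\varphi)$ with $b\in B$ and
$0\neq\varphi\in F^\vee$ occurs exactly once in (a). By Lemmas
\ref{Lemma:tiles} and \ref{Lemma:decomposition}~(ii), each vector
$\delta_i\otimes(\psi\circ\zeta)\otimes\one$ with $1\leq i\leq N$ and
$0\neq\zeta\in S^\vee$ occurs exactly once in (b). All these vectors together
form an orthogonal basis of $W_0^\perp$. Hence
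\[
\RR^V=W_0\oplus\bigoplus_{\Gamma,\alpha}W_{\Gamma,\alpha}
\]
is an orthogonal decomposition. By (\ref{qtn:sum}), in a suitable orthonormal
basis each $G_j/N$ acts as $M_j\otimes I$ on every $W_{\Gamma,\alpha}$ and as
the scalar $c_j^\circ$ on $W_0$. By Lemma \ref{Lemma:LM}~(iii), the linear map
\begin{equation}\label{qtn:embedding}
\M\longrightarrow\Mat_V(\RR),\qquad I\mapsto I,\quad M_j\mapsto G_j/N,
\end{equation}
is therefore an injective homomorphism of algebras.

Secondly we show that $\C$ is a scheme. Since $\one\in W_0$, we have
$G_jJ=JG_j=Nc_j^\circ J$. So the real span $\A_\RR$ of $J,I,G_1,\dots,G_k$ is
an algebra of dimension at most $r$. Let $c\in\Lambda$. By Lemma
\ref{Lemma:LM}~(ii), the characteristic function of $c$ on $\Lambda$ has the
form $z\mapsto a_0+\sum_ja_jz_j$, where the coefficients do not depend on $N$.
Thus
\begin{equation}\label{qtn:adjacency}
A_{R_c}=a_0J+\sum_{j=1}^ka_jG_j-\delta_{c,c^\circ}I\in\A_\RR.
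\end{equation}
The $r$ adjacency matrices of $\R$ are linearly independent, so they form a
basis of $\A_\RR$. Hence $\C$ is an association scheme, and $J$ does not lie in
the image of (\ref{qtn:embedding}). The ideal $\RR J$ is generated by a central
idempotent and the quotient by it is isomorphic to $\M$. Therefore
\[
\A_\RR\cong\RR\oplus\M\cong\RR^{r-4}\oplus\Mat_2(\RR),
\]
and $\A(\C)$ has the stated form.

Finally we prove primitivity. Averaging the characteristic function of $c$ over
the values $h(v)$ gives $a_0=|h^{-1}(c)|/q>0$. By the above decomposition each
$G_j$ has operator norm $O(N)$, where the implied constant depends only on $r$.
By (\ref{qtn:adjacency}), the valency of $R_c$ is $a_0N^2+O(N)$, while
$A_{R_c}$ has norm $O(N)$ on $\one^\perp$. Suppose that $R_c$ is disconnected.
Then the characteristic vector of a connected component projects to a nonzero
vector of $\one^\perp$, on which $A_{R_c}$ acts as multiplication by the
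valency. This is impossible for large $N$.\hfill$\square$

\bigskip
\noindent\textbf{Proof of Theorem \ref{THM:main1}:}
The necessity is Lemma \ref{Lemma:rank5}, and the sufficiency follows from
Theorem \ref{THM:main2}.\hfill$\square$

\bigskip
\noindent\textbf{Proof of Theorem \ref{THM:main3}:}
Take $r=6$ in the preceding construction. The five colors are $(1,0,0,0)$,
$(-1,1,\pm1,0)$ and $(-1,-1,0,\pm1)$. Let $R_1,\dots,R_5$ be the corresponding
relations. The map $*$ fixes the first three colors and exchanges the last two.
Formula (\ref{qtn:adjacency}) becomes
\begin{align*}
A_{R_1}&=\tfrac12(J+G_1)-I,\\
A_{R_2},\,A_{R_3}&=\tfrac18(J-G_1)+\tfrac14G_2\pm\tfrac12G_3,\\
A_{R_4},\,A_{R_5}&=\tfrac18(J-G_1)-\tfrac14G_2\pm\tfrac12G_4.
\end{align*}
Both linear characters send $(G_1,G_2,G_3,G_4)$ to $(N,0,0,0)$, and they send
$J$ to $N^2$ and $0$, respectively. The representation of degree two sends $J$
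to $0$ and $G_1$ to $-NI$. It sends $G_2,G_3,G_4$ to invertible pairwise
anticommuting matrices, which have trace zero. This gives the character values.

Since $G_1^2=N^2I$ and all diagonal entries of $G_1$ are $1$, the eigenvalues
$N$ and $-N$ of $G_1$ have multiplicities $N(N+1)/2$ and $N(N-1)/2$. The first
number is the sum of the multiplicities of $\chi_0$ and $\chi_1$, and the
second is twice the multiplicity of $\chi_2$. As $J$ has rank one, $\chi_0$ has
multiplicity one.\hfill$\square$

\bigskip
Our schemes are very large, and we have not computed a bound for the first
admissible $N$. We close with two questions which the construction leaves open.

\medskip
\noindent\textbf{Problem 1:} What is the least number of points of a primitive
noncommutative scheme of rank six? By \cite{HMX} it exceeds $150$.

\medskip
\noindent\textbf{Problem 2:} Is $\CC\oplus\CC\oplus\Mat_d(\CC)$ the adjacency
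algebra of a primitive scheme for every $d\geq3$?

\begin{thebibliography}{99}

\bibitem{BKLO} B. Barber, D. K\"uhn, A. Lo, D. Osthus, Edge-decompositions of
graphs with high minimum degree, Adv. Math. 288 (2016) 337--385;
arXiv:1410.5750.

\bibitem{CS} P. J. Cameron, J. J. Seidel, Quadratic forms over $GF(2)$, Indag.
Math. 35 (1973) 1--8.

\bibitem{DF} B. Drabkin, C. French, On a class of noncommutative imprimitive
association schemes of rank 6, Comm. Algebra 43 (2015) 4008--4041.

\bibitem{FDF} D. G. Fon-Der-Flaass, New prolific constructions of strongly
regular graphs, Adv. Geom. 2 (2002) 301--306.

\bibitem{FZ} C. French, P.-H. Zieschang, On the normal structure of
noncommutative association schemes of rank 6, Comm. Algebra 44 (2016)
1143--1170.

\bibitem{HZ} A. Hanaki, P.-H. Zieschang, On imprimitive noncommutative
association schemes of order 6, Comm. Algebra 42 (2014) 1151--1199.

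\bibitem{HMX} A. Herman, M. Muzychuk, B. Xu, Noncommutative reality-based
algebras of rank 6, arXiv:1608.08463.

\bibitem{Higman} D. G. Higman, Coherent configurations I, Geom. Dedicata 4
(1975) 1--32.

\bibitem{HS} M. Hirasaka, R. Sharafdini, Characterization of balanced coherent
configurations, J. Algebra 324 (2010) 2025--2041.

\bibitem{KS} H. Kharaghani, S. Suda, Non-commutative association schemes and
their fusion association schemes, Finite Fields Appl. 52 (2018) 108--125.

\bibitem{Muz} M. Muzychuk, A generalization of Wallis--Fon-Der-Flaass
construction of strongly regular graphs, J. Algebraic Combin. 25 (2007)
169--187.

\bibitem{MuzTalk} M. Muzychuk, Non-commutative association schemes of rank 6,
lecture at the conference Algebraic and Extremal Graph Theory, University of
Delaware, August 2017.

\bibitem{MRK} M. Muzychuk, S. Reichard, M. Klin, On Jordan schemes,
arXiv:1912.04551.

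\bibitem{Wallis} W. D. Wallis, Construction of strongly regular graphs using
affine designs, Bull. Austral. Math. Soc. 4 (1971) 41--49.

\bibitem{WB} P. Wocjan, T. Beth, New construction of mutually unbiased bases in
square dimensions, Quantum Inf. Comput. 5 (2005) 93--101.

\end{thebibliography}

\end{document}
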